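\documentclass[preprint]{revtex4}
\usepackage{amsmath}

\def\rb{{\bf r}}   \def\Rb{{\bf R}}   \def\Eb{{\bf E}}   \def\Hb{{\bf H}}
\def\fb{{\bf f}}   \def\wb{{\bf w}}   \def\pb{{\bf p}}   \def\xh{\hat{\bf x}}
\def\ee{{\rm e}}   \def\ii{{\rm i}}   \def\Re{{\rm Re}\,}  \def\Im{{\rm Im}\,}

\begin{document}

\title{A velocity sum rule for electron induced light emission in photonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy loss of an electron moving parallel to a photonic crystal is shown to obey an exact sum rule over the electron velocity $v$, with retardation fully included. The rule holds for any passive, reciprocal, non-magnetic crystal, transparent or absorbing. For a crystal at a distance $d$ from the beam, it implies that the stopping force integrated over $dv/v$ cannot exceed $e^2/4d^2$. It also implies that the number of photons emitted per unit length, averaged over $\arcsin(v/c)$, cannot exceed $\alpha/2d$, where $\alpha$ is the fine-structure constant. Both constants are the best possible, and they are approached by transparent dielectric gratings. The limits are extended to finite samples and applied to the coupling of an electron to a single optical mode. \\
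Keywords: Smith-Purcell radiation, photonic crystals, electron energy loss, sum rules.
\end{abstract}
\maketitle

\section{Introduction}
\label{SecI}

An electron that travels along a periodic structure emits light \cite{smi}, and photonic crystals offer great freedom to shape this emission. Blanco and Garc\'{\i}a de Abajo \cite{bla} expressed the emission probability in terms of the reflection and transmission coefficients of the crystal, and found intense peaks near the gap of an inverted silicon opal. Strong enhancements have since been obtained with bound states in the continuum \cite{yan18} and with flat bands \cite{yan23}. This raises the question of how much light any crystal can extract from an electron.

Several partial answers are known. Sch\"achter and Schieber \cite{sch} bounded the stopping force by assuming reflection coefficients of modulus smaller than one, which excludes resonantly reflected evanescent waves. Yang {\it et al.} \cite{yan18} bounded the spectrum for any geometry, but their limit is proportional to $|\epsilon-1|^2/\Im\epsilon$ and is infinite for the transparent crystals of Ref.~\cite{bla}. Zhao \cite{zha} and Xie {\it et al.} \cite{xie} obtained finite limits for lossless materials, but these refer to one mode or one narrow resonance and do not constrain the total emission. The frequency sum rules that bound the total response of a dipole at rest \cite{shi} do not carry over, because the field of the electron is not analytic at zero frequency \cite{xie}.

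Here we show that an exact sum rule exists when the integration runs over the velocity of the electron. Let $F(v)$ be the stopping force, and let $Y(v)$ be the number of quanta excited per unit path length, which is an upper bound to the number of emitted photons. For any crystal of the class defined below that lies behind a plane at a distance $d$ from the beam, we find
\begin{equation}
 \int_0^c \frac{dv}{v}\,F(v)\le\frac{e^2}{4d^2},\qquad\qquad
 \frac{2}{\pi}\int_0^{\pi/2}d\theta\;Y(c\sin\theta)\le\frac{\alpha}{2d}.
 \label{main}
\end{equation}
All frequencies and all modes are included, no material parameter appears, and neither constant can be lowered.

For a flat surface and without retardation, the first inequality is an elementary consequence of the Kramers-Kronig relations. To treat arbitrary crystals and relativistic electrons, we use the analyticity of causal response functions inside the light cone, which goes back to Leontovich \cite{leo,cre}, together with the positivity that comes from passivity \cite{wel}. The new step is to continue the response in the rapidity of the electron while the transverse decay length of its field is kept fixed. A similar continuation is familiar in quantum field theory \cite{bis}. The comparison of the static term with that of an enclosing body follows Ref.~\cite{shi}.

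The sum rule is derived in Section II. Section III contains the limits, the structures that reach them, and a comparison with earlier work. Gaussian units are used, with $\alpha=e^2/\hbar c$.

\section{Theoretical framework}
\label{SecII}

The electron follows the trajectory $\rb_t=(vt,0,0)$ in vacuum, and its recoil is neglected. We write $\Rb=(y,z)$. The crystal has an arbitrary period $L$ along $x$ and need not be periodic in the other directions. All matter is confined to $\Rb\in W$, where $W$ is a connected region of infinite area and smooth boundary, at a distance $d$ from the origin. The half-plane $z<-d$ is the geometry of Ref.~\cite{bla}, and $R>d$ describes a beam surrounded by the crystal.

The materials are linear, local and non-magnetic, with a symmetric dielectric tensor $\epsilon=1+\chi(\rb,\omega)$. For $\Im\omega>0$, $\chi$ is analytic in $\omega$, is bounded in $\rb$ (locally uniformly in $\omega$), and satisfies the conditions of reality and passivity \cite{wel},
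\begin{equation}
 \chi(\rb,-\omega^*)=\chi^*(\rb,\omega),\qquad \Im\{\omega\chi(\rb,\omega)\}\ge0.
 \label{pass}
\end{equation}
This includes metals, absorbing dielectrics, and any constant $\epsilon\ge1$.

With $\beta=v/c$, $\gamma=(1-\beta^2)^{-1/2}$ and $u=\beta\gamma$, the relevant wave numbers are
\begin{equation}
 \kappa=\frac{\omega}{\gamma v},\qquad k=\frac{\omega}{c}=\kappa u,\qquad q=\frac{\omega}{v}=\kappa\gamma .
\end{equation}
The field of the electron in free space is $(2e/\gamma v)\,\ee^{\ii qx}\fb$ \cite{rmp}, where
\begin{equation}
 \fb=\ii\kappa\phi\,\xh+\gamma\nabla\phi,\qquad \phi=K_0(\kappa R).
 \label{f}
\end{equation}
We write the induced field as $(2e/\gamma v)\,\ee^{\ii qx}\wb$. Then $\wb$ is periodic in $x$ and, with $\nabla_q=\nabla+\ii q\xh$,
\begin{equation}
 \nabla_q\times\nabla_q\times\wb-k^2\wb=k^2\pb,\qquad \pb=\chi(\fb+\wb).
 \label{wave}
\end{equation}
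A bar will denote the average over one period, and $\langle{\bf A},{\bf B}\rangle=\int d^2\Rb\,\overline{{\bf A}^*\cdot{\bf B}}$.

The work done by the induced field on the electron gives the loss probability per unit length and unit frequency \cite{rmp},
\begin{equation}
 P(\omega,v)=\frac{2e^2}{\pi\hbar\gamma^2v^2}\,\Im a,\qquad a=\frac{\ii}{\kappa}\,\bar w_x(\Rb=0),
 \label{P}
\end{equation}
so that $F=\int\hbar\omega P\,d\omega$ and $Y=\int P\,d\omega$. By energy conservation, the reflected and transmitted emission probabilities of Ref.~\cite{bla} satisfy $P_r+P_t\le P$. The difference is absorbed or guided along the crystal.

Equation (\ref{wave}) implies $\nabla_q\cdot(\wb+\pb)=0$, and the average of its $x$ component becomes $(\kappa^2-\nabla^2)\bar w_x=-\kappa^2\bar p_x+\ii q\nabla\cdot\bar\pb$. The Green function of this equation is $\phi/2\pi$, so an integration by parts yields
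\begin{equation}
 2\pi a=\int d^2\Rb\;(-\ii\kappa\phi\,\xh+\gamma\nabla\phi)\cdot\bar\pb .
 \label{overlap}
\end{equation}

We now fix $\kappa>0$, so that $\phi$ does not change, and let the velocity become complex. The Maxwell operator acting on periodic, square-integrable fields $\Psi=(\Eb,\Hb)$ is
\begin{equation}
 D\Psi=(k\epsilon\Eb-\ii\nabla_q\times\Hb,\;\;k\Hb+\ii\nabla_q\times\Eb).
\end{equation}
Its differential part is self-adjoint and the rest is bounded. The terms in $q$ contribute $-2q\,\Re\int d^2\Rb\,\xh\cdot\overline{\Eb\times\Hb^*}$ to $\langle\Psi,D\Psi\rangle$, and they do not involve $E_x$. Together with Eq.~(\ref{pass}), this gives
\begin{equation}
 \Im\langle\Psi,D\Psi\rangle\ge \Im k\;\|E_x\|^2+(\Im k-|\Im q|)\,(\|\Psi\|^2-\|E_x\|^2).
 \label{coer}
\end{equation}
The same estimate, with the opposite sign, holds for the adjoint. Therefore $D^{-1}$ exists and is analytic in the cone $\Im k>|\Im q|$, with
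\begin{equation}
 \|D^{-1}\|\le(\Im k-|\Im q|)^{-1}.
 \label{res}
\end{equation}
The induced field is the electric part of $-kD^{-1}(\chi\fb,0)$. Setting $u=\sinh\eta$ and $\gamma=\cosh\eta$, we obtain
\begin{equation}
 \Im k-|\Im q|=\kappa\,\ee^{-|\Re\eta|}\sin(\Im\eta)>0\qquad{\rm for}\quad 0<\Im\eta<\pi .
\end{equation}
Thus $a$ is analytic in this whole strip of rapidities, whose image under $u=\sinh\eta$ is the half-plane $\Im u>0$.

Real velocities are reached as $\Im\eta\to0^+$. This is equivalent to the usual prescription $\omega+\ii0$ at real $q$. Indeed, both paths lie inside the cone, where Eqs.~(\ref{overlap}) and (\ref{res}) allow at most a power-law growth, and the boundary value of such an analytic function does not depend on the direction of approach \cite{hor}. Undamped modes produce $\delta$ functions in $P$, which are included in all the integrals below.

To expose the sign properties of $a$, we replace the electron by an extended current that produces the same field in the crystal. Its profile is
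\begin{equation}
 s(\Rb)=\frac{I_0(\kappa R)}{N}\quad(R<d),\qquad N=\int_{R<d}d^2\Rb\,I_0^2(\kappa R)=\pi d^2\,[I_0^2(\kappa d)-I_1^2(\kappa d)],
\end{equation}
and $s=0$ for $R>d$. Any regular solution of $(\kappa^2-\nabla^2)U=0$ in the disk $R<d$ has the angular average $U(0)I_0(\kappa R)$, and so $\int sU=U(0)$. This has two consequences. The decaying solution of $(\kappa^2-\nabla^2)\phi_s=2\pi s$ coincides with $\phi$ for $R>d$, and $\int s\,\bar w_x=-\ii\kappa a$.

Let $J=(s\xh,0)$. Direct substitution shows that
\[
 \Psi_0=(\ii\kappa\phi_s\xh+\gamma\nabla\phi_s,\;\;u\,\xh\times\nabla\phi_s)
\]
solves $D\Psi_0=2\pi\ii uJ$ when $\chi=0$. In the presence of the crystal, $2\pi\ii uD^{-1}J$ is then the sum of $\Psi_0$ and the induced field. Projecting this relation on $J$ gives
\begin{equation}
 h\equiv\frac{a-C}{u}=-\frac{2\pi}{\kappa}\,m,\qquad m=\langle J,D^{-1}J\rangle,
 \label{h}
\end{equation}
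where $C=\int s\phi_s$ is real and independent of $u$.

The function $m(k,q)$ has the following properties.

(i) Since $\chi$ is symmetric, transposing $D$ and reversing the sign of $\Hb$ changes $q$ into $-q$. Hence $m$ is even in $q$. It depends on $q$ only through $q^2=\kappa^2(1+u^2)$, so $h$ is a single-valued analytic function of $u$ for $\Im u>0$.

(ii) Complex conjugation turns $D(k,q)$ into $-D(-k^*,-q^*)$. Hence $h(-u^*)=-h^*(u)$.

(iii) For $\Psi=D^{-1}J$ one has $\Im m=-\Im\langle\Psi,D\Psi\rangle<0$. Hence $\Im h>0$.

(iv) For the same $\Psi$, Eq.~(\ref{coer}) gives $\Im k\,\|E_x\|^2\le|m|\le\|s\|\,\|E_x\|$, with $\|s\|^2=1/N$. Hence $|h|\le B/\Im u$, where $B=2\pi/N\kappa^2$.

An analytic function in the upper half-plane with properties (iii) and (iv) can be written as $h(u)=\int d\sigma(t)/(t-u)$, where $\sigma$ is a positive measure on the real line of total mass at most $B$ \cite{tes}. By (ii), $\sigma$ is even. Therefore
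\begin{equation}
 a(u)=a_0+\int_{t>0}\frac{2u^2\,d\sigma(t)}{t^2-u^2},\qquad
 d\sigma(t)=\frac{\Im a(t+\ii0)}{\pi t}\,dt\quad(t>0),
 \label{rep}
\end{equation}
where $a_0=C-\sigma(\{0\})=\lim_{\xi\to0^+}a(\ii\xi)$.

We evaluate Eq.~(\ref{rep}) at $u=\ii$ and call the result $a_1$. The weight that appears in $a_0-a_1$ is $du/[u(1+u^2)]$, which is exactly $dv/v$. Using Eq.~(\ref{P}), we arrive at the sum rule
\begin{equation}
 \int_0^c dv\;v\gamma^2\,P(\kappa\gamma v,v)=\frac{e^2}{\hbar}\,[a_0(\kappa)-a_1(\kappa)],
 \label{sum}
\end{equation}
valid for every $\kappa>0$. Since $du/u=\gamma^2dv/v$, the bound on the mass of $\sigma$ gives in addition
\begin{equation}
 \int_0^c dv\;v\gamma^4\,P(\kappa\gamma v,v)\le\frac{e^2}{\hbar}\,\frac{2}{(\kappa d)^2\,[I_0^2(\kappa d)-I_1^2(\kappa d)]}.
 \label{sum2}
\end{equation}

It remains to characterize $a_0$ and $a_1$. For $u=\ii\xi$ with $0<\xi\le1$, both $\gamma=\sqrt{1-\xi^2}$ and $q$ are real, and $\chi=\chi(\rb,\ii c\kappa\xi)$ is real and non-negative by Eq.~(\ref{pass}). Equation (\ref{wave}) is then the Euler equation of a convex functional,
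\begin{equation}
 2\pi a(\ii\xi)=\min_{\wb}\left\{\langle\fb+\wb,\chi(\fb+\wb)\rangle+\|\wb\|^2+\frac{\|\nabla_q\times\wb\|^2}{\kappa^2\xi^2}\right\}.
 \label{var}
\end{equation}
Here the value at the minimum, $\langle\fb,\pb\rangle$, has been identified by means of Eq.~(\ref{overlap}). Setting $\xi=1$ shows that $a_1\ge0$. This quantity is the response of the crystal to a uniform line current ($q=0$) at the imaginary frequency $\ii c\kappa$.

The quantity $a_0$ is the electrostatic response to a line charge modulated as $\ee^{\ii\kappa x}$. If $\chi$ tends uniformly to a bounded static value $\chi_0$, then
\begin{equation}
 2\pi a_0=\inf_U\left\{\langle\nabla_\kappa(\phi+U),\chi_0\nabla_\kappa(\phi+U)\rangle+\|\nabla_\kappa U\|^2\right\}.
 \label{stat}
\end{equation}
The trial fields $\wb=\nabla_qU$ in Eq.~(\ref{var}) show that the left side is not larger than the right side. Conversely, as $\xi\to0$ the minimizing fields stay bounded and their curls tend to zero. Any weak limit is then curl-free, hence a limit of gradients, and the quadratic terms cannot increase on passing to it. This gives the opposite inequality.

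For any material, including conductors, an upper bound follows from the trial field $\wb=-\ii\kappa\Xi\,\xh-\gamma\nabla\Xi$, with $\Xi(\rb)$ real. Its curl is $\nabla_q\times\wb=-\ii\kappa\xi^2\nabla\Xi\times\xh$, so the last two terms of Eq.~(\ref{var}) add up to
\begin{equation}
 \gamma^2\|\partial_x\Xi\|^2+\|\nabla_{\Rb}\Xi\|^2+\kappa^2\|\Xi\|^2 .
 \label{trial}
\end{equation}
The first term of Eq.~(\ref{var}) vanishes if $\Xi=\phi$ in the matter. Thus
\begin{equation}
 0\le a_1\le a_0\le a_W(\kappa)\equiv\frac{1}{2\pi}\min_{\Xi=\phi\ {\rm in}\ W}\int d^2\Rb\,(|\nabla\Xi|^2+\kappa^2\Xi^2).
 \label{aW}
\end{equation}
The minimizer $\Xi_W(\Rb)$ solves $(\kappa^2-\nabla^2)\Xi_W=0$ outside $W$, and Green's identity gives $a_W=\Xi_W(0)$. For the half-plane, $\Xi_W$ is continued outside $W$ as the mirror image of $\phi$. For the circular channel it is continued as a multiple of $I_0(\kappa R)$. Therefore
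\begin{equation}
 a_W=K_0(2\kappa d)\quad(z<-d),\qquad\qquad a_W=\frac{K_0(\kappa d)}{I_0(\kappa d)}\quad(R>d).
\end{equation}

The bound improves if the permittivity at imaginary frequencies does not exceed some value $\epsilon_s$, as happens when the static permittivity does not. For the half-plane, mirror symmetry gives
\begin{equation}
 \int_Wd^2\Rb\,(|\nabla\phi|^2+\kappa^2\phi^2)=\pi K_0(2\kappa d).
 \label{half}
\end{equation}
The choice $\Xi=t\,\Xi_W$ then yields $a_0\le[(\epsilon_s-1)(1-t)^2/2+t^2]\,a_W$. Minimizing over $t$,
\begin{equation}
 a_0\le r_s\,K_0(2\kappa d),\qquad r_s=\frac{\epsilon_s-1}{\epsilon_s+1}.
 \label{rs}
\end{equation}

\section{Results and discussion}
\label{SecIII}

At fixed velocity $d\omega=\gamma v\,d\kappa$, so that $F=\hbar\gamma^2v^2\int\kappa P\,d\kappa$ and $Y=\gamma v\int P\,d\kappa$. Since $P\ge0$, the order of the integrations over $\kappa$ and $v$ can be exchanged. With $v=c\sin\theta$ and $\gamma\,dv=c\,d\theta$, Eq.~(\ref{sum}) gives the two identities
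\begin{equation}
 \int_0^c\frac{dv}{v}\,F=e^2\int_0^\infty\kappa\,d\kappa\,(a_0-a_1),\qquad
 \int_0^{\pi/2}d\theta\,Y=\alpha\int_0^\infty d\kappa\,(a_0-a_1).
 \label{FY}
\end{equation}
For the half-plane we use $a_0-a_1\le K_0(2\kappa d)$, together with
\[
 \int_0^\infty\kappa K_0(2\kappa d)\,d\kappa=\frac{1}{4d^2},\qquad \int_0^\infty K_0(2\kappa d)\,d\kappa=\frac{\pi}{4d}.
\]
This proves Eq.~(\ref{main}). By Eq.~(\ref{rs}), both limits can be multiplied by $r_s$, which is 0.845 for silicon ($\epsilon_s=11.9$). For any other $W$, the limits follow by inserting $a_W$ in Eq.~(\ref{FY}).

Band edges, flat bands and bound states in the continuum may still produce very large emission at a selected velocity, and Eq.~(\ref{main}) does not forbid this. It fixes the price in velocity range: the velocities at which $F$ exceeds $M$ times the image force $e^2/4d^2$ form a set with $\int dv/v\le1/M$. Five further points are considered next.

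\medskip
a) The limits cannot be lowered, even for transparent, isotropic and non-dispersive crystals. Consider plates perpendicular to the beam that fill $W$ for $|x-nL|<b/2$, with $n$ an integer. We take $b=L^2/d$ and $\chi=(d/L)^2$, and let $L\to0$ at fixed $\kappa$.

To estimate $a_1$, let $S(x)$ be the continuous periodic function that equals $x$ for $|x|<b/2$ and is linear between the plates. Then $|S|\le b/2$ and $\overline{S'^2}=b/(L-b)$. At $\xi=1$ we have $q=0$ and $\fb=\ii\kappa\phi\,\xh$. The trial field $\wb=-\ii\kappa\nabla(S\,\Xi_W)$ has no curl, and it gives $\fb+\wb=-\ii\kappa S\nabla\phi$ in the plates. From Eq.~(\ref{var}),
\[
 2\pi a_1\le\kappa^2\left[\left(\frac{\chi b^3}{4L}+\frac{b^2}{4}\right)\|\nabla\Xi_W\|^2+\frac{b}{L-b}\,\|\Xi_W\|^2\right]\longrightarrow0 .
\]

To estimate $a_0$, take $\kappa L<\pi$ and let $U=\sum_nU_n(\Rb)\,\ee^{2\pi\ii nx/L}$ be the minimizer of Eq.~(\ref{stat}). Each of the two terms in that equation is at most $2\pi a_W$. The second one gives $\sum_n(\kappa+2\pi n/L)^2\|U_n\|^2\le2\pi a_W$, and by the Schwarz inequality $\sum_{n\ne0}\|U_n\|=O(L)$. The average $U_p(\Rb)$ of $U$ across a plate therefore differs from $U_0$ by $O(L)$ in norm. The first term gives
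\[
 \frac{\chi b}{L}\int_Wd^2\Rb\,|\nabla(\phi+U_p)|^2\le2\pi a_W,\qquad{\rm with}\quad\frac{\chi b}{L}=\frac dL\to\infty .
\]
Now $U_0$ and $\nabla U_0$ are bounded in norm, so every sequence $L\to0$ has a subsequence along which they converge weakly. The limit $U_\infty$ satisfies $\nabla(\phi+U_\infty)=0$ in $W$. Since it is square integrable and $W$ has infinite area, $U_\infty=-\phi$ in $W$. Consequently,
\[
 \liminf 2\pi a_0\ge\int d^2\Rb\,(|\nabla U_\infty|^2+\kappa^2|U_\infty|^2)\ge2\pi a_W .
\]

We conclude that $a_0-a_1\to a_W$ for every $\kappa$, and by Fatou's lemma both integrals in Eq.~(\ref{FY}) tend to their upper limits. Nothing is absorbed in these gratings, so every quantum is a photon, either radiated or guided.

The factor $r_s$ is also optimal among dispersive materials. A half-space of Lorentz oscillators with static permittivity $\epsilon_s$ has $a_0=r_sK_0(2\kappa d)$, by the method of images. When its resonance frequency tends to zero, so does $\chi(\ii c\kappa)$, and the trial field $\wb=0$ shows that $a_1\to0$.

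\medskip
b) The sum rule can be checked on a screen at $z=-d$ that conducts perfectly along $y$ only. This is the standard model of a dense wire grating \cite{tyu}. We use $\phi=\int dQ_y\,\ee^{\ii Q_yy-\Gamma|z|}/2\Gamma$, with $\Gamma^2=\kappa^2+Q_y^2$. For each $Q_y$, a polarization $p\,\hat{\bf y}\,\delta(z+d)$ produces
\[
 (w_x,w_y)=(-qQ_y,\;k^2-Q_y^2)\,\frac{p}{2\Gamma}\,\ee^{-\Gamma|z+d|}.
\]
The condition $f_y+w_y=0$ on the screen determines $p$, and one finds
\[
 a=\gamma^2\int dQ_y\,\frac{\ee^{-2\Gamma d}}{2\Gamma}\,\frac{Q_y^2}{Q_y^2-k^2}.
\]
Hence $a_0=K_0(2\kappa d)$ and $a_1=0$. At real velocities the poles $Q_y=\pm k$ give
\begin{equation}
 P=\frac{\alpha}{v}\,\ee^{-2\omega d/v},\qquad F=\frac{\beta e^2}{4d^2},\qquad Y=\frac{\alpha}{2d}.
\end{equation}
Both relations in Eq.~(\ref{main}) hold with equality. Thus no crystal can produce more photons than this simple grating at all velocities.

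\medskip
c) Periodicity is not needed for the limits. Consider any sample contained in $0<x<\ell$ and $\Rb\in W$, for instance a finite crystal with defects. Its total loss probability $P_{\rm tot}$ is given by Eq.~(\ref{P}) with $a$ replaced by $A$, which is defined by Eq.~(\ref{overlap}) with an integral over $x$ in place of the average.

We repeat the sample with a large period $L$ and take $\Xi=\Xi_W(\Rb)\,\ee^{-\kappa\Delta(x)}$, where $\Delta(x)$ is the distance from $x$ to the nearest interval $[nL,nL+\ell]$. Equation (\ref{trial}) and the inequality $\kappa^2\|\Xi_W\|^2\le2\pi a_W$ give
\begin{equation}
 La_0\le(\ell+2/\kappa)\,a_W
 \label{La0}
\end{equation}
for every $L$. The argument that led to Eq.~(\ref{rs}) again supplies a factor $r_s$ for the half-plane.

For $\Im u>0$, Eq.~(\ref{res}) holds both for the isolated sample and for the repeated one. Multiply the square-integrable induced field of the isolated sample by a cutoff in $x$ that equals one on the sample, vanishes at the ends of the period, and has slope $O(1/L)$. The product solves the periodic problem with an error $O(1/L)$ in the norm over one period. By Eq.~(\ref{res}), $La(u)\to A(u)$. Moreover, Eq.~(\ref{rep}) can be written
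\[
 La(u)=La_0+\int d\nu_L(t)\,\frac{u^2(1+t^2)}{t^2-u^2},
\]
where $\nu_L$ is positive and has mass $L(a_0-a_1)\le La_0$. The kernel is continuous on the compact interval $[0,\infty]$. Passing to a weakly convergent subsequence, $A$ has a representation of the same form, with a mass bounded by the right side of Eq.~(\ref{La0}). The part of this mass that lies in $0<t<\infty$ is $(2/\pi)\int\Im A\,dv/v$. Therefore
\begin{equation}
 \int_0^c dv\;v\gamma^2P_{\rm tot}(\kappa\gamma v,v)\le\frac{e^2}{\hbar}\left(\ell+\frac2\kappa\right)a_W(\kappa).
 \label{fin}
\end{equation}
In particular, the total energy $\Delta E$ lost to any sample behind the plane $z=-d$ obeys
\begin{equation}
 \int_0^c\frac{dv}{v}\,\Delta E(v)\le\frac{e^2\,(\ell+2\pi d)}{4d^2}.
\end{equation}

\medskip
d) For a discrete mode of frequency $\omega_0$ one has $P_{\rm tot}=|g|^2\delta(\omega-\omega_0)$, where $g$ is the electron-photon coupling studied in Refs.~\cite{zha,xie}. Keeping only this contribution in Eq.~(\ref{fin}), we obtain for the half-plane
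\begin{equation}
 |g|^2\le r_s\,\frac{\alpha k}{\beta^2}\left(\ell+\frac2\kappa\right)K_0(2\kappa d),
 \label{g}
\end{equation}
with $r_s=1$ if the material is unrestricted. The coefficient of $\ell$ is reached by slow electrons. In the non-retarded limit, the surface plasmon of a Drude metal has $P=(\alpha k/\beta^2)K_0(2\kappa d)\,\delta(\omega-\omega_0)$ \cite{rmp}.

The limits of Refs.~\cite{zha,xie} have the form
\[
 |g|^2\le\Lambda\,\frac{\alpha k\ell}{2\pi\beta^2}\int_Wd^2\Rb\,\left(|\nabla\phi|^2+\frac{\kappa^2\phi^2}{\gamma^2}\right).
\]
Here $\Lambda=(\epsilon_s-1)^2/\epsilon_s$ for a non-dispersive dielectric in Ref.~\cite{zha}, and $\Lambda=\pi r_s$ for a half-space in Ref.~\cite{xie}. Because $K_0<K_1$, Eq.~(\ref{half}) shows that the integral is at least $\pi(1-\beta^2/2)K_0(2\kappa d)$. For $\kappa\ell\gg1$, the ratio of these limits to Eq.~(\ref{g}) is therefore at least
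\[
 \frac{\epsilon_s^2-1}{2\epsilon_s}\left(1-\frac{\beta^2}{2}\right)\qquad{\rm and}\qquad\frac\pi2\left(1-\frac{\beta^2}{2}\right),
\]
respectively. For silicon and 100-keV electrons these factors are 5.0 and 1.3. For weak dielectrics the limit of Ref.~\cite{zha} remains the lower one.

Both earlier limits, and also Eq.~(\ref{g}), grow as $\ln\gamma$ at fixed frequency. For the modes of a periodic waveguide, Eq.~(\ref{sum2}) excludes such growth. A band $\omega_n(q)$ with group velocity $c\beta_g$ contributes $P=(|g|^2/\ell)\,\delta(\omega-\omega_n(\omega/v))$, where $|g|^2/\ell$ is the coupling per unit length. At fixed $\kappa$, the derivative of the argument of the $\delta$ function with respect to $v$ is $\kappa\gamma^3(1-\beta\beta_g)$. Thus
\begin{equation}
 \frac{|g|^2}{\ell}\le\frac{2e^2\,(1-\beta\beta_g)}{\hbar\omega\,d^2\,[I_0^2(\kappa d)-I_1^2(\kappa d)]}.
\end{equation}
This stays finite as $\gamma\to\infty$. In that limit it bounds the stopping force due to the mode, $\hbar\omega|g|^2/[\ell(1-\beta_g)]$, by $2e^2/d^2$, which is the known ultrarelativistic value for a round channel \cite{bat}.

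\medskip
e) Finally, we return to the inverted opal of Ref.~\cite{bla}. For a 100-keV electron in air at $d=800$ nm, the peaks near the gap were reported to contain about $5\times10^{-6}$ photons per electron per nm. This is close to $\alpha/2d=4.6\times10^{-6}$ nm$^{-1}$, but a much stronger restriction applies because Eq.~(\ref{sum}) holds for each $\kappa$ separately.

Let $Y'$ be the yield at wavelengths below 2 $\mu$m, which includes those peaks, and let the kinetic energy $T$ lie between 95 and 105 keV. Then $\beta\gamma\le0.6733$, and only $2\kappa d\ge x_1=7.46$ contributes. Using $K_0(x)\le\sqrt{\pi/2x}\,\ee^{-x}$,
\[
 \int Y'\,d\theta\le\frac{\alpha}{2d}\sqrt{\frac{\pi}{2x_1}}\;\ee^{-x_1}\approx1.2\times10^{-9}\ {\rm nm}^{-1}.
\]
In this range $dT/d\theta=m_ec^2\beta\gamma^2\le415$ keV, so $\int Y'dT$ is at most about $5\times10^{-7}$ keV/nm. In any crystal at that distance, the reported yield can thus be sustained over no more than about 0.1 keV of this 10-keV interval. It must be either a very narrow resonance in the beam energy or an overestimate. The other configuration of Ref.~\cite{bla}, in which the electron travels inside silicon above the Cherenkov threshold, is not covered by the present results.

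\end{document}
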